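\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\Sb}{\mathbf S}
\newcommand{\E}{\mathbb E_\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\norm}[1]{\|#1\|}

\title[Endpoint Strichartz inequalities]
{Nonexistence of Extremals \\ for Endpoint Strichartz Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The endpoint Strichartz inequality in dimension two states that
$f\mapsto e^{it\Delta}f$ maps radial functions in $L^2(\R^2)$ boundedly to
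$L^2_tL^\infty_x$. We prove that its optimal constant is not attained.
In every dimension $d\ge3$ we prove the same, with no symmetry hypothesis,
for the endpoint inequality associated to an inverse-square potential whose
coupling is close to the Hardy threshold. Both results follow from a
necessary condition for extremality. That condition also constrains
extremizers of the Keel--Tao inequality, whose existence we do not decide.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $d\ge2$ and $p=2d/(d-2)$, with $p=\infty$ when $d=2$. The endpoint
Strichartz inequality for the Schr\"odinger equation is
\begin{equation}\label{endpoint}
\norm{e^{it\Delta}f}_{L^2_tL^p_x(\R\times\R^d)}\le C\norm{f}_{L^2(\R^d)}.
\end{equation}
Keel and Tao \cite{KT} proved it for $d\ge3$. For $d=2$ it is false in
general \cite{MS}, but it holds for radial functions, as Tao \cite{Tao}
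showed; see also Stefanov \cite{St}. Thus
\begin{equation}\label{radial}
\Sb_\rad=\sup_{0\ne f\in L^2_\rad(\R^2)}
\norm{e^{it\Delta}f}_{L^2_tL^\infty_x}\big/\norm{f}_2<\infty.
\end{equation}

\begin{definition}
An extremizer for an inequality $\norm{Tf}\le C\norm{f}$ is a nonzero
function $f$ for which equality holds when $C$ is the optimal constant.
\end{definition}

Shao \cite{Sh} proved that the nonendpoint Strichartz inequalities have
extremizers in every dimension. His theorem leaves out the time exponent
$2$. Our first result shows that this exception is a real one.

\begin{theorem}\label{thm:radial}
The supremum in \eqref{radial} is not attained.
\end{theorem}

Radial symmetry can be weakened to angular regularity. For $f\in L^2(\R^2)$
let $f_k$ be the component of $f$ with angular frequency $k\in\Z$. Let
$\HH_s$ be the Hilbert space with squared norm
$\sum_k(1+k^2)^s\norm{f_k}_2^2$. The theorem of \cite{Tao} is
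\begin{equation}\label{tao}
\int_\R\sup_{\rho>0}\frac1{2\pi}\int_0^{2\pi}
|e^{it\Delta}f(\rho e^{i\theta})|^2\,d\theta\,dt\le C^2\norm{f}_2^2 .
\end{equation}
Applied to each $f_k$, it gives
\begin{equation}\label{angular}
\norm{e^{it\Delta}f}_{L^2_tL^\infty_x}\le C\sum_k\norm{f_k}_2
\le C_s\norm{f}_{\HH_s}\qquad\text{for } s>\tfrac12 .
\end{equation}

\begin{theorem}\label{thm:angular}
For all sufficiently large $s$, the inequality
$\norm{e^{it\Delta}f}_{L^2_tL^\infty_x}\le C_s\norm{f}_{\HH_s}$ has no
extremizer.
\end{theorem}

The phenomenon is confined neither to the plane nor to the $L^\infty$ norm.
For $d\ge3$ and $\nu>0$ let $H_\nu$ be the Friedrichs extension of
\[
-\Delta+\Big(\nu^2-\tfrac14(d-2)^2\Big)|x|^{-2}.
\]
The value $\nu=0$ is the threshold in Hardy's inequality, and
$\nu=(d-2)/2$ gives the Laplacian. Burq, Planchon, Stalker, and
Tahvildar-Zadeh \cite{BPST} proved that for every $\nu>0$,
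\begin{equation}\label{potential}
\norm{e^{-itH_\nu}f}_{L^2_tL^p_x}\le C\norm{f}_2
\qquad\text{for all } f\in L^2(\R^d).
\end{equation}

\begin{theorem}\label{thm:potential}
For each $d\ge3$ there exists $\nu_0>0$ such that \eqref{potential} has no
extremizer in $L^2(\R^d)$ whenever $0<\nu<\nu_0$.
\end{theorem}

For the free equation in dimensions $d\ge3$ our information is incomplete.
Proposition~\ref{prop:main} below is a necessary condition which any
extremizer of \eqref{endpoint} must satisfy at almost every time. In
dimension three it excludes all the simplest shapes. Call a nonnegative
function $\psi$ \emph{centrally decreasing} if there is a point $x_0$ such
that $\psi(x_0+\lambda y)\ge\psi(x_0+y)$ for all $y$ and all
$0<|\lambda|\le1$. Radially nonincreasing functions and even log-concave
functions are examples.

\begin{theorem}\label{thm:three}
There exists $\delta>0$ with the following property. If $f$ extremizes
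\eqref{endpoint} for $d=3$ and $u(t)=e^{it\Delta}f$, then for almost every
$t$,
\[
\big\|\,|u(t)|-\psi\,\big\|_6\ge\delta\norm{u(t)}_6
\quad\text{for every centrally decreasing }\psi\in L^6(\R^3).
\]
If $f\in H^1(\R^3)$, then this holds for every $t$.
\end{theorem}

Two natural problems are not settled here.

\begin{questions}
Does \eqref{endpoint} have an extremizer for some $d\ge3$? Does
\eqref{tao} have one?
\end{questions}

Extremizers for Strichartz inequalities were first constructed by Kunze
\cite{Ku}. Foschi \cite{Fo} and Hundertmark and Zharnitsky \cite{HZ}
identified them as Gaussians for the pure norm inequalities in dimensions
one and two. The work closest to ours is that of Gon\c{c}alves, Negro, and
Oliveira e Silva \cite{GNO}, who computed the second variation at Gaussians
for mixed norms. For \eqref{endpoint} they found that Gaussians are not
local maximizers when $d=3,4$, and are stable local maximizers when
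$d\ge6$. We know of no earlier result which decides attainment for
\eqref{endpoint}, \eqref{radial}, or \eqref{potential}. Nonexistence
theorems in restriction theory, such as that of Quilodr\'an \cite{Qu} for
the hyperboloid, have usually been proved by computing the optimal constant.
We compute no optimal constant, and we need no regularity theory for a
hypothetical extremizer.

The time exponent $2$ is special because a sum of two widely separated
copies of an extremizer is again nearly extremal. What matters is then the
sign of their interaction. The two copies lose at times when one overshadows
the other, and gain at times when they overlap with a rapidly varying
relative phase. This gain from interference is the one found by Christ and
Shao \cite{CS} for antipodal caps on the sphere. We use it in the form of a
phase average, as in Frank, Lieb, and Sabin \cite{FLS}. Here the second copy
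is furnished by the pseudoconformal symmetry, and it overlaps the first only
for a short time.

\section{Outline of the proof and definitions}

This section fixes the notation and states the intermediate results. Their
proofs occupy the remaining sections.

Steps 1 to 3 treat three settings simultaneously. Each consists of a Hilbert
space $\HH$ and a unitary group $U(t)$ on it.
\begin{itemize}
\item[(A)] $d=2$, $U(t)=e^{it\Delta}$, and $\HH=L^2_\rad$ or $\HH=\HH_s$
with $s>\frac12$.
\item[(B)] $d\ge3$, $U(t)=e^{it\Delta}$, and $\HH=L^2$.
\item[(C)] $d\ge3$, $U(t)=e^{-itH_\nu}$, and $\HH=L^2_\rad$.
\end{itemize}
Let $X=L^p(\R^d)$ if $d\ge3$. If $d=2$, let $X=C_0(\R^2)$, the space of
continuous functions vanishing at infinity. In both cases the norm is
written $\norm{\cdot}_p$. The map $f\mapsto U(\cdot)f$ is bounded from $\HH$
to the Bochner space $L^2(\R;X)$; in setting (A) this follows from the
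inequalities above and the density of Schwartz functions. Denote its norm by
$\Sb$.

For real $\tau\ne0$ and $\phi\in X$ set
\begin{equation}\label{dilate}
\phi_\tau(x)=|\tau|^{-d/2}\phi(x/\tau),\qquad\text{so that}\qquad
\norm{\phi_\tau}_p=|\tau|^{-1}\norm{\phi}_p .
\end{equation}
The symbol $\E$ denotes the average over $\theta\in[0,2\pi]$.

\medskip\noindent{\bf Step 1.}
Every solution has a companion, concentrated at time zero, whose behavior at
other times reproduces that of the original solution near time zero.

\begin{lemma}\label{lem:companion}
Let $f\in\HH$, $u(t)=U(t)f$, and $\eps>0$. There exists $g_\eps\in\HH$ with
$\norm{g_\eps}_\HH=\norm{f}_\HH$ such that for $t\ne0$,
\begin{equation}\label{companion}
U(t)g_\eps=c_\pm\,e^{i|x|^2/4t}\,\big[u(-\eps^2/t)\big]_{t/\eps}.
\end{equation}
The constants $c_\pm$ have modulus one, and $\pm$ is the sign of $t$.
\end{lemma}

\medskip\noindent{\bf Step 2.}
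The factor $e^{i|x|^2/4t}$ oscillates rapidly when $t$ is small. Its effect
is described by the following quantity.

\begin{definition}
For $\phi,\psi\in X$ let
\[
N(\phi,\psi)=
\begin{cases}
\big(\int\E|\phi(x)+e^{i\theta}\psi(x)|^p\,dx\big)^{1/p}&\text{if } d\ge3,\\[1mm]
\big\|\,|\phi|+|\psi|\,\big\|_\infty&\text{if } d=2 .
\end{cases}
\]
\end{definition}

This is a norm on $X\times X$. It is symmetric, it depends only on $|\phi|$
and $|\psi|$, and it satisfies
\[
\max(\norm{\phi}_p,\norm{\psi}_p)\le N(\phi,\psi)\le\norm{\phi}_p+\norm{\psi}_p .
\]

\begin{lemma}\label{lem:oscillation}
If $\phi,\psi\in X$ and $|c|=1$, then
$\norm{\phi+c\,e^{i\Lambda|x|^2}\psi}_p\to N(\phi,\psi)$ as the real
parameter $\Lambda$ tends to $\pm\infty$.
\end{lemma}

\medskip\noindent{\bf Step 3.}
Testing the inequality on an extremizer plus its companion gives the central
estimate.

\begin{definition}
The overlap of $\phi\in X$ is
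\[
\JJ(\phi)=\int_{|\tau|\ge1}\big(N(\phi,\phi_\tau)^2-\norm{\phi}_p^2\big)\,d\tau
\in[0,\infty].
\]
A time $t_0$ is a Lebesgue time for $u\in L^2(\R;X)$ if
\[
h^{-1}\int_{|t-t_0|\le h}\norm{u(t)-u(t_0)}_p^2\,dt\to0\qquad\text{as } h\to0^+ .
\]
\end{definition}

Almost every time is a Lebesgue time, by the differentiation theorem for
Bochner integrals.

\begin{proposition}\label{prop:main}
In any of the settings {\rm(A), (B), (C)}, let $f$ be an extremizer and let
$t_0$ be a Lebesgue time for $u(t)=U(t)f$. Then
\begin{equation}\label{main}
\JJ(u(t_0))\le2\norm{u(t_0)}_p^2 .
\end{equation}
\end{proposition}

Roughly, the left-hand side measures the gain from interference, and the
right-hand side the loss from overshadowing. The remaining steps show that
\eqref{main} is violated.

\medskip\noindent{\bf Step 4.}
In the plane the gain diverges logarithmically.

\begin{lemma}\label{lem:log}
If $\phi\in C_0(\R^2)$ and $\phi(0)\ne0$, then $\JJ(\phi)=\infty$.
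\end{lemma}

A nonzero radial solution cannot vanish at $x=0$ for almost all times.
Theorems~\ref{thm:radial} and \ref{thm:angular} follow.

\medskip\noindent{\bf Step 5.}
When $\nu$ is small, radial functions dominate in \eqref{potential}. Let
$\Sb_\nu$ be the optimal constant in that inequality for radial functions.

\begin{lemma}\label{lem:radial}
Let $d\ge3$. Then $\Sb_\nu\ge c_d\,\nu^{-1/p}$ for $0<\nu\le1$, where
$c_d>0$. If $\nu$ is sufficiently small, then every extremizer of
\eqref{potential} is radial.
\end{lemma}

\medskip\noindent{\bf Step 6.}
The function $\tau\phi_\tau$ is a dilate of $\phi$ with the same $L^p$ norm.
Although $\Sb_\nu$ is large, the difference between a radial solution and
this dilate obeys a bound independent of $\nu$.

\begin{lemma}\label{lem:flat}
Let $d\ge3$, $\nu>0$, $f\in L^2_\rad$, and $u(t)=e^{-itH_\nu}f$. For
$\tau\ge1$,
\[
\Big(\int_\R\big\|u(t)-\tau[u(t)]_\tau\big\|_p^2\,dt\Big)^{1/2}
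\le C_d(\log\tau)^{1/p}\norm{f}_2 .
\]
\end{lemma}

For small $\nu$, an extremizer would therefore overlap its dilates almost
perfectly. This contradicts \eqref{main} and proves
Theorem~\ref{thm:potential}.

\medskip\noindent{\bf Step 7.}
In dimension three, monotonicity alone produces enough overlap.

\begin{lemma}\label{lem:three}
If $\psi\in L^6(\R^3)$ is centrally decreasing with center $0$, then
\[
\int_{1\le|\tau|\le20}\big(N(\psi,\psi_\tau)^2-\norm{\psi}_6^2\big)\,d\tau
\ge2.03\,\norm{\psi}_6^2 .
\]
\end{lemma}

Theorem~\ref{thm:three} follows by continuity.

\section{Analytic preliminaries}

Let $Y$ be a spherical harmonic of degree $\ell$ with
$\norm{Y}_{L^2(S^{d-1})}=1$, and let
$f(\rho\omega)=\rho^{-(d-2)/2}w_0(\rho)Y(\omega)$. On such functions $H_\nu$
is diagonalized by the Hankel transform of order
\[
\mu=\big(\nu^2+\ell(\ell+d-2)\big)^{1/2};
\]
see \cite{BPST}. Explicitly,
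$e^{-itH_\nu}f(\rho\omega)=\rho^{-(d-2)/2}w(t,\rho)Y(\omega)$, where
\begin{equation}\label{hankel}
w(t,\rho)=\int_0^\infty J_\mu(\rho k)e^{-itk^2}a(k)\,k\,dk,\qquad
\int_0^\infty|a(k)|^2k\,dk=\norm{f}_2^2 ,
\end{equation}
and $a$ is the Hankel transform of $w_0$. The same formula, with $\mu=0$,
describes radial solutions of the free equation in $\R^2$. We justify
calculations with \eqref{hankel} by taking $a\in C_c^\infty(0,\infty)$ and
passing to the limit.

For bounded $m$, the substitution $E=k^2$ and Plancherel's theorem give
\begin{equation}\label{plancherel}
\int_\R\Big|\int_0^\infty m(k)e^{-itk^2}a(k)\,k\,dk\Big|^2dt
=\pi\int_0^\infty|m(k)a(k)|^2k\,dk .
\end{equation}

We also need three classical integrals \cite[\S\S13.3, 13.31, 13.42]{Wa}.
For $\mu>0$, $\operatorname{Re}z>0$, and $0<\lambda\le1$,
\begin{align}
\int_0^\infty J_\mu(\rho k)e^{-zk^2}k^{\mu+1}\,dk
&=\frac{\rho^\mu}{(2z)^{\mu+1}}e^{-\rho^2/4z},\label{weber1}\\
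\int_0^\infty J_\mu(\rho k)J_\mu(\rho'k)e^{-zk^2}k\,dk
&=\frac1{2z}e^{-(\rho^2+\rho'^2)/4z}I_\mu\Big(\frac{\rho\rho'}{2z}\Big),
\label{weber2}\\
\int_0^\infty J_\mu(\rho)J_\mu(\lambda\rho)\,\frac{d\rho}{\rho}
&=\frac{\lambda^\mu}{2\mu}.\label{schafheitlin}
\end{align}
Combining \eqref{plancherel} with \eqref{schafheitlin} yields, for $h\in\R$,
\begin{gather}
\iint|w(t,\rho)|^2\,\frac{d\rho}{\rho}\,dt=\frac{\pi}{2\mu}\norm{f}_2^2,
\label{kato}\\
\iint|w(t,e^h\rho)-w(t,\rho)|^2\,\frac{d\rho}{\rho}\,dt
=\pi\,\frac{1-e^{-\mu|h|}}{\mu}\norm{f}_2^2\le\pi|h|\,\norm{f}_2^2 .
\label{increment}
\end{gather}
The first of these is the familiar smoothing identity for the weight
$|x|^{-2}$.

\section{Step 1: The companion solution}

\begin{proof}[Proof of Lemma~\ref{lem:companion}]
It suffices to find $g\in\HH$, with the same norm as $f$, such that
\begin{equation}\label{inversion}
U(t)g(x)=c_\pm|t|^{-d/2}e^{i|x|^2/4t}\,u(-1/t,x/t).
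\end{equation}
Indeed, $g_\eps(x)=\eps^{-d/2}g(x/\eps)$ has the same norm as $g$, and
\[
U(t)g_\eps(x)=\eps^{-d/2}\big(U(t/\eps^2)g\big)(x/\eps).
\]
Inserting \eqref{inversion} gives \eqref{companion}.

In settings (A) and (B), define $g$ by
\[
f(x)=(4\pi)^{-d/2}\int e^{-ix\cdot y/2}g(y)\,dy .
\]
The map $f\mapsto g$ is unitary on $L^2$ and commutes with rotations, so it
is unitary on $\HH$. We have
\begin{align*}
u(s,x)&=(4\pi)^{-d/2}\int e^{-ix\cdot y/2}e^{-is|y|^2/4}g(y)\,dy,\\
e^{it\Delta}g(x)&=(4\pi it)^{-d/2}e^{i|x|^2/4t}
\int e^{-ix\cdot y/2t}e^{i|y|^2/4t}g(y)\,dy .
\end{align*}
Comparing these gives \eqref{inversion}.

In setting (C), let $w$ and $a$ be as in \eqref{hankel}, with $\ell=0$ and
$\mu=\nu$. Let $g=\rho^{-(d-2)/2}b(\rho)Y$, where
$b(\rho)=\frac12a(\rho/2)$. Then $\norm{g}_2=\norm{f}_2$. Letting $z\to it$
in \eqref{weber2}, we find that $U(t)g=\rho^{-(d-2)/2}W(t,\rho)Y$ with
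\[
W(t,\rho)=\frac{e^{\mp i\pi\nu/2}}{2it}\,e^{i\rho^2/4t}
\int_0^\infty J_\nu\Big(\frac{\rho\rho'}{2|t|}\Big)e^{i\rho'^2/4t}\,
b(\rho')\,\rho'\,d\rho' .
\]
After the substitution $\rho'=2k$, the integral equals $2w(-1/t,\rho/|t|)$.
This is \eqref{inversion}.
\end{proof}

\section{Step 2: Rapid oscillation}

\begin{proof}[Proof of Lemma~\ref{lem:oscillation}]
The constant $c$ may be absorbed into $\psi$.

Suppose that $d\ge3$. Set $F(x,\theta)=|\phi(x)+e^{i\theta}\psi(x)|^p$. This
function is continuous in $\theta$ and is bounded by
$(|\phi|+|\psi|)^p\in L^1$. Its Fej\'er means in $\theta$ have the form
\[
F_n(x,\theta)=\sum_{|k|\le n}h_{n,k}(x)e^{ik\theta},
\qquad h_{n,k}\in L^1,\quad h_{n,0}=\E F .
\]
By dominated convergence, $\int\sup_\theta|F-F_n|\,dx\to0$. For $k\ne0$, the
Riemann--Lebesgue lemma in the variable $|x|^2$ shows that
$\int h_{n,k}(x)e^{ik\Lambda|x|^2}dx\to0$ as $|\Lambda|\to\infty$. Hence
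$\int F(x,\Lambda|x|^2)\,dx\to\int\E F\,dx$, as required.

Suppose that $d=2$. The norm in question never exceeds $N(\phi,\psi)$.
Choose $x_0$ and a unimodular $\zeta$ with
$|\phi(x_0)+\zeta\psi(x_0)|=N(\phi,\psi)$. As $|\Lambda|\to\infty$ there are
points $x_\Lambda\to x_0$ at which $e^{i\Lambda|x_\Lambda|^2}=\zeta$.
Evaluating at these points, and using the continuity of $\phi$ and $\psi$,
gives the lower bound.
\end{proof}

\section{Step 3: Interaction of two extremizers}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Since $U(t_0)f$ is also an extremizer, we may assume that $t_0=0$. Write
$\phi=u(0)$ and $v_\eps(t)=U(t)g_\eps$, with $g_\eps$ as in
Lemma~\ref{lem:companion}. By \eqref{dilate} and \eqref{companion},
\[
\norm{v_\eps(t)}_p=\eps|t|^{-1}\norm{u(-\eps^2/t)}_p .
\]
The substitution $s=-\eps^2/t$ therefore gives
\begin{equation}\label{swap}
\int_{|t|\ge R}\norm{v_\eps(t)}_p^2\,dt
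=\int_{|s|\le\eps^2/R}\norm{u(s)}_p^2\,ds\qquad\text{for every } R>0 .
\end{equation}
In particular $g_\eps$ is an extremizer.

Define
\[
D_\eps(t)=\E\norm{u(t)+e^{i\theta}v_\eps(t)}_p^2
-\norm{u(t)}_p^2-\norm{v_\eps(t)}_p^2 .
\]
Because $\HH$ is a Hilbert space,
$\E\norm{f+e^{i\theta}g_\eps}_\HH^2=2\norm{f}_\HH^2$. Apply the inequality
with constant $\Sb$ to $f+e^{i\theta}g_\eps$, and average over $\theta$.
Since $f$ and $g_\eps$ are extremizers, we obtain
\begin{equation}\label{nonpositive}
\int_\R D_\eps(t)\,dt\le0 .
\end{equation}
Fix $K>1$, and let $\Omega=\{\tau:K^{-1}\le|\tau|\le K\}$. We estimate
separately the contributions of $\eps\Omega$ and of its complement.

For the complement, observe that
\[
u=\E(u+e^{i\theta}v_\eps),\qquad
v_\eps=\E\big(e^{-i\theta}(u+e^{i\theta}v_\eps)\big).
\]
By convexity of the squared norm,
\[
D_\eps(t)\ge-\min\big(\norm{u(t)}_p^2,\norm{v_\eps(t)}_p^2\big).
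\]
Use the first bound for $|t|<\eps/K$ and the second for $|t|>\eps K$. By
\eqref{swap}, and because $0$ is a Lebesgue time,
\begin{equation}\label{loss}
\frac1\eps\int_{\R\setminus\eps\Omega}D_\eps\,dt
\ge-\frac2\eps\int_{|t|\le\eps/K}\norm{u(t)}_p^2\,dt
=-\frac4K\norm{\phi}_p^2+o(1)
\end{equation}
as $\eps\to0$.

On $\eps\Omega$ write $t=\eps\tau$. Then
\[
v_\eps(\eps\tau)=c_\pm\,e^{i|x|^2/4\eps\tau}\,[u(-\eps/\tau)]_\tau .
\]
The map $\tau\mapsto-1/\tau$ preserves $\Omega$. Hence, by \eqref{dilate},
\[
\int_\Omega\big\|[u(-\eps/\tau)]_\tau-\phi_\tau\big\|_p^2\,d\tau
=\int_\Omega\norm{u(\eps\tau)-\phi}_p^2\,d\tau ,
\]
and the right-hand side tends to zero because $0$ is a Lebesgue time. So, at
the cost of an error $o(1)$ in $\int_\Omega D_\eps(\eps\tau)\,d\tau$, we may
replace $u(\eps\tau)$ by $\phi$ and $[u(-\eps/\tau)]_\tau$ by $\phi_\tau$.
For each $\tau$ and $\theta$, Lemma~\ref{lem:oscillation} gives
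\[
\big\|\phi+c_\pm e^{i\theta}e^{i|x|^2/4\eps\tau}\phi_\tau\big\|_p
\to N(\phi,\phi_\tau).
\]
These norms are bounded by $(1+K)\norm{\phi}_p$. By dominated convergence,
\begin{equation}\label{gain}
\frac1\eps\int_{\eps\Omega}D_\eps\,dt\to
\int_\Omega\Big(N(\phi,\phi_\tau)^2-(1+\tau^{-2})\norm{\phi}_p^2\Big)d\tau .
\end{equation}

Since $\int_\Omega(1+\tau^{-2})\,d\tau=4(K-K^{-1})$, the relations
\eqref{nonpositive}, \eqref{loss}, and \eqref{gain} imply that
\[
\int_\Omega N(\phi,\phi_\tau)^2\,d\tau\le4K\norm{\phi}_p^2 .
\]
Dilating both arguments shows that
$N(\phi,\phi_{1/\tau})=|\tau|N(\phi,\phi_\tau)$. Thus the parts of $\Omega$
where $|\tau|\le1$ and where $|\tau|\ge1$ contribute equally to the last
integral. Consequently
\[
\int_{1\le|\tau|\le K}\big(N(\phi,\phi_\tau)^2-\norm{\phi}_p^2\big)d\tau
\le\big(2K-2(K-1)\big)\norm{\phi}_p^2=2\norm{\phi}_p^2 .
\]
The integrand is nonnegative, and we may let $K\to\infty$.
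\end{proof}

\section{Step 4: Dimension two}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Let $\beta=\norm{\phi}_\infty$, and choose $x_*$ with $|\phi(x_*)|=\beta$.
Evaluating at $x_*$ gives
$N(\phi,\phi_\tau)\ge\beta+|\tau|^{-1}|\phi(x_*/\tau)|$. Therefore
\[
\JJ(\phi)\ge2\beta\int_{|\tau|\ge1}|\phi(x_*/\tau)|\,\frac{d\tau}{|\tau|}.
\]
This diverges, since $\phi(x_*/\tau)\to\phi(0)\ne0$ as $|\tau|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:radial} and \ref{thm:angular}]
We are in setting (A). Only the radial component $f_0$ of $f$ contributes to
$u(t,0)$. Apply \eqref{hankel} with $\mu=0$ and $Y=(2\pi)^{-1/2}$, and
\eqref{plancherel} with $m=1$. The result is
\begin{equation}\label{trace}
\int_\R|u(t,0)|^2\,dt=\tfrac12\norm{f_0}_2^2 .
\end{equation}
If $f$ is an extremizer, then Proposition~\ref{prop:main} and
Lemma~\ref{lem:log} force $u(t,0)=0$ for almost every $t$. Hence $f_0=0$.
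When $\HH=L^2_\rad$ this means that $f=0$, and Theorem~\ref{thm:radial} is
proved.

When $\HH=\HH_s$, the first inequality in \eqref{angular} now gives
\[
\Sb\le C\Big(\sum_{k\ne0}(1+k^2)^{-s}\Big)^{1/2},
\]
with $C$ independent of $s$. The right-hand side tends to zero as
$s\to\infty$. But $\Sb\ge2^{-1/2}$ for every $s$, by \eqref{trace}. This
contradiction proves Theorem~\ref{thm:angular}.
\end{proof}

\begin{remark}
Any extremizer $f$ of \eqref{tao} has $f_0=0$. Indeed, by orthogonality in
$\theta$, the left-hand side of \eqref{tao} is at most the sum of its values
at $f_0$ and at $f-f_0$. If $f_0$ were nonzero, it would therefore be an
extremizer, contrary to Theorem~\ref{thm:radial}.
\end{remark}

\section{Step 5: Reduction to radial functions}

In this section $d\ge3$ and $0<\nu\le1$. For a function $\phi$ on $\R^d$,
write $\phi^0$ for its average over spheres centered at the origin, and put
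$\phi^\perp=\phi-\phi^0$. Both operations commute with $e^{-itH_\nu}$.

The first lemma comes from the proof of \eqref{potential} in \cite{BPST}.
Mizutani \cite{Mi} observed that the nonradial part satisfies the endpoint
inequality even at the Hardy threshold. We include the argument because we
need a constant uniform in $\nu$.

\begin{lemma}\label{lem:perp}
There exists $B_d<\infty$, independent of $\nu\in(0,1]$, such that
$\norm{e^{-itH_\nu}f}_{L^2_tL^p_x}\le B_d\norm{f}_2$ whenever $f^0=0$.
\end{lemma}

\begin{proof}
By density we may assume that $f\in H^1$, the form domain of $H_\nu$. Let
$u(t)=e^{-itH_\nu}f$. Only degrees $\ell\ge1$ occur in $f$, and for these
$\mu\ge1$. Summing \eqref{kato} over an orthonormal basis of spherical
harmonics gives
\begin{equation}\label{smooth}
\big\|\,|x|^{-1}u\big\|_{L^2_{t,x}}^2\le\tfrac\pi2\norm{f}_2^2 .
\end{equation}
With $\kappa=\nu^2-\frac14(d-2)^2$, Duhamel's formula reads
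\[
u(t)=e^{it\Delta}f-i\kappa\int_0^te^{i(t-s)\Delta}\big(|x|^{-2}u(s)\big)\,ds .
\]
The first term is controlled by \eqref{endpoint}. By
\cite[Theorem~10.1]{KT}, the operator
$F\mapsto\int_0^te^{i(t-s)\Delta}F(s)\,ds$ is bounded from $L^2_tL^{p',2}_x$
to $L^2_tL^{p,2}_x\subset L^2_tL^p_x$. Since $|x|^{-1}\in L^{d,\infty}$ and
$1/p'=1/2+1/d$, H\"older's inequality in Lorentz spaces gives
\[
\big\|\,|x|^{-2}u\big\|_{L^2_tL^{p',2}_x}
\le C_d\big\|\,|x|^{-1}u\big\|_{L^2_{t,x}} .
\]
Now use \eqref{smooth}, and note that $|\kappa|$ is bounded in terms of $d$.
\end{proof}

The second lemma is a commutative case of an inequality of Ricard and Xu
\cite{RX}.

\begin{lemma}\label{lem:smoothness}
For $\phi\in L^p(\R^d)$,
$\norm{\phi}_p^2\le\norm{\phi^0}_p^2+(p-1)\norm{\phi^\perp}_p^2$.
\end{lemma}

\begin{proof}
We may assume that $\phi^0\ne0$. Set
$G(s)=\norm{\phi^0+s\phi^\perp}_p^p$. Then $G\ge G(0)>0$, and $G$ is of
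class $C^2$ because $p>2$. Since $|\phi^0|^{p-2}\phi^0$ is radial,
$G'(0)=0$. Moreover
\[
G''\le p(p-1)\int|\phi^0+s\phi^\perp|^{p-2}|\phi^\perp|^2
\le p(p-1)G^{1-2/p}\norm{\phi^\perp}_p^2 .
\]
As $y\mapsto y^{2/p}$ is concave, it follows that
$(G^{2/p})''\le2(p-1)\norm{\phi^\perp}_p^2$. Integrate twice.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:radial}]
For radial functions, with $u=\rho^{-(d-2)/2}wY$ as in \eqref{hankel},
\begin{equation}\label{polar}
\norm{u(t)}_p=b_d\Big(\int_0^\infty|w(t,\rho)|^p\,\frac{d\rho}{\rho}\Big)^{1/p},
\end{equation}
where $b_d>0$ depends only on $d$. Take $a(k)=k^\nu e^{-k^2/2}$. Then
$\norm{f}_2^2=\frac12\Gamma(1+\nu)\le\frac12$. By \eqref{weber1},
\[
|w(t,\rho)|=\sigma^{-1}(\rho/\sigma)^\nu e^{-\rho^2/2\sigma^2},
\qquad\sigma=(1+4t^2)^{1/2}.
\]
Restricting the integral in \eqref{polar} to $\rho\le\sigma$ gives
$\norm{u(t)}_p\ge b_d\,e^{-1/2}(p\nu)^{-1/p}\sigma^{-1}$. Hence
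$\Sb_\nu\ge c_d\nu^{-1/p}$.

For arbitrary $f\in L^2$, Lemmas~\ref{lem:perp} and \ref{lem:smoothness}
give
\[
\norm{e^{-itH_\nu}f}_{L^2_tL^p_x}^2
\le\Sb_\nu^2\norm{f^0}_2^2+(p-1)B_d^2\norm{f^\perp}_2^2 .
\]
For small $\nu$ we have $\Sb_\nu^2>(p-1)B_d^2$. Then $\Sb_\nu$ is the
optimal constant in \eqref{potential}, and equality there requires
$f^\perp=0$.
\end{proof}

\section{Step 6: Approximate dilation invariance}

We combine a smoothing estimate with a Sobolev embedding, as Vilela
\cite{Vi} did in her proof of the radial endpoint inequality. Taking
differences removes the dependence on $\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Regard $w$ as a function of $t$ and $y=\log\rho$, and write
$\delta_hw(t,y)=w(t,y+h)-w(t,y)$. Passing from $u(t)$ to $\tau[u(t)]_\tau$
translates $w$ by $\log\tau$ in $y$. In view of \eqref{polar}, it suffices
to prove that
\begin{equation}\label{flatgoal}
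\int_\R\norm{\delta_hw(t)}_{L^p(dy)}^2\,dt\le C_d|h|^{2/p}\norm{f}_2^2 .
\end{equation}

By \eqref{kato}, $w(t)\in L^2(dy)$ for almost every $t$. Since
$\frac12-\frac1p=\frac1d<\frac12$, the Sobolev embedding
$\dot H^{1/d}(\R)\subset L^p(\R)$ gives
\[
\norm{z}_{L^p(\R)}^2\le C_d\int_\R\norm{\delta_kz}_{L^2(\R)}^2\,
\frac{dk}{|k|^{1+2/d}}\qquad\text{for } z\in L^2(\R).
\]
The operators $\delta_h$ and $\delta_k$ commute, and each has norm at most
$2$ on $L^2$. So \eqref{increment} implies that
\[
\norm{\delta_k\delta_hw}_{L^2(dt\,dy)}^2\le4\pi\min(|h|,|k|)\norm{f}_2^2 .
\]
Apply the embedding to $z=\delta_hw(t)$ and integrate in $t$. The integral
of $\min(|h|,|k|)\,|k|^{-1-2/d}$ over $k$ is a constant multiple of
$|h|^{1-2/d}=|h|^{2/p}$. This proves \eqref{flatgoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
For $\tau\ge1$ let $A(\tau)=(\E|1+\tau^{-1}e^{i\theta}|^p)^{1/p}\le2$. The
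function being averaged is not constant, and $p>2$. Therefore
\[
A(\tau)^2>\E|1+\tau^{-1}e^{i\theta}|^2=1+\tau^{-2}.
\]
Since $\int_1^\infty\tau^{-2}d\tau=1$, there exist $K<\infty$ and $c>0$,
depending only on $d$, such that
\[
\int_1^K\big(A(\tau)^2-1\big)\,d\tau=1+c .
\]

Let $\phi\in L^p$ be radial. For $\tau\ge1$, the triangle inequality for $N$
gives
\[
N(\phi,\phi_\tau)\ge N(\phi,\tau^{-1}\phi)-\norm{\phi_\tau-\tau^{-1}\phi}_p
\ge A(\tau)\norm{\phi}_p-\norm{\phi-\tau\phi_\tau}_p .
\]
If $x,y,z\ge0$ and $x\ge y-z$, then $x^2\ge y^2-2yz$. Also
$\phi_{-\tau}=\phi_\tau$. Hence
\begin{equation}\label{almost}
\tfrac12\JJ(\phi)\ge(1+c)\norm{\phi}_p^2
-4\norm{\phi}_p\int_1^K\norm{\phi-\tau\phi_\tau}_p\,d\tau .
\end{equation}

Suppose now that $\nu$ is small and that $f$ extremizes \eqref{potential},
with $\norm{f}_2=1$. By Lemma~\ref{lem:radial}, $f$ is radial, so it is an
extremizer in setting (C). Comparing \eqref{main} with \eqref{almost}, we
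find that for almost every $t$,
\[
c\,\norm{u(t)}_p\le4\int_1^K\big\|u(t)-\tau[u(t)]_\tau\big\|_p\,d\tau .
\]
Take $L^2$ norms in $t$. Minkowski's inequality and Lemma~\ref{lem:flat}
give
\[
c\,\Sb_\nu\le4C_dK(\log K)^{1/p}.
\]
The right-hand side depends only on $d$, whereas
$\Sb_\nu\ge c_d\nu^{-1/p}$. This is impossible when $\nu$ is sufficiently
small.
\end{proof}

\section{Step 7: A calculation in dimension three}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
Normalize so that $\norm{\psi}_6=1$. For $a,b\ge0$,
\[
\E|a+be^{i\theta}|^6=a^6+9a^4b^2+9a^2b^4+b^6 .
\]
For $|\tau|\ge1$ we have $\psi_\tau\ge|\tau|^{-3/2}\psi$ pointwise, and
$\int\psi_\tau^6=\tau^{-6}$. Therefore
\[
N(\psi,\psi_\tau)^2\ge F(|\tau|^{-3}),\qquad\text{where }
F=P^{1/3},\quad P(y)=1+9y+10y^2 .
\]
The function $F$ is concave on $[0,1]$, because
\[
3PP''-2(P')^2=-102-180y-200y^2<0 .
\]
Moreover $F(0)=1$, $F(\frac18)>1.31$, and $F(1)>2.71$. Hence
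\[
F(y)-1\ge
\begin{cases}
2.48\,y&\text{for } 0\le y\le\frac18,\\
0.11+1.6\,y&\text{for } \frac18\le y\le1 .
\end{cases}
\]
With $s=1/\tau$ we obtain
\begin{align*}
\int_1^{20}\big(F(\tau^{-3})-1\big)\,d\tau
&\ge\int_{1/20}^{1/2}2.48\,s\,ds+\int_{1/2}^1\big(0.11\,s^{-2}+1.6\,s\big)\,ds\\
&=0.3069+0.71=1.0169 .
\end{align*}
Negative values of $\tau$ satisfy the same bound, and $2\cdot1.0169>2.03$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $t$ be a Lebesgue time for $u$. Since $u(t)\ne0$, we may normalize so
that $\phi=|u(t)|$ satisfies $\norm{\phi}_6=1$. Suppose that
$\norm{\phi-\psi}_6<\delta\le1$ for some centrally decreasing $\psi$.
Spatial translations preserve both extremality and Lebesgue times, so we may
assume that $\psi$ has center $0$.

For $|\tau|\ge1$ we have
$|N(\phi,\phi_\tau)-N(\psi,\psi_\tau)|\le2\delta$, and both quantities are
at most $4$. Lemma~\ref{lem:three} therefore gives
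\[
\JJ(u(t))=\JJ(\phi)\ge2.03-C\delta ,
\]
where $C$ is an absolute constant. If $\delta$ is small enough, this
contradicts Proposition~\ref{prop:main} in setting (B).

Finally, if $f\in H^1(\R^3)$, then $t\mapsto u(t)$ is continuous with values
in $L^6$, and every time is a Lebesgue time.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPST} N.~Burq, F.~Planchon, J.~G. Stalker, and A.~S.
Tahvildar-Zadeh, \emph{Strichartz estimates for the wave and Schr\"odinger
equations with the inverse-square potential}, J. Funct. Anal. 203 (2003),
519--549.

\bibitem{CS} M.~Christ and S.~Shao, \emph{Existence of extremals for a
Fourier restriction inequality}, Anal. PDE 5 (2012), 261--312.

\bibitem{Fo} D.~Foschi, \emph{Maximizers for the Strichartz inequality},
J. Eur. Math. Soc. 9 (2007), 739--774.

\bibitem{FLS} R.~L. Frank, E.~H. Lieb, and J.~Sabin, \emph{Maximizers for
the Stein--Tomas inequality}, Geom. Funct. Anal. 26 (2016), 1095--1134.

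\bibitem{GNO} F.~Gon\c{c}alves, G.~Negro, and D.~Oliveira e Silva,
\emph{Gaussians do not always maximize mixed-norm Strichartz inequalities
for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem{HZ} D.~Hundertmark and V.~Zharnitsky, \emph{On sharp Strichartz
inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates},
Amer. J. Math. 120 (1998), 955--980.

\bibitem{Ku} M.~Kunze, \emph{On the existence of a maximizer for the
Strichartz inequality}, Comm. Math. Phys. 243 (2003), 137--162.

\bibitem{Mi} H.~Mizutani, \emph{Remarks on endpoint Strichartz estimates for
Schr\"odinger equations with the critical inverse-square potential},
J. Differential Equations 263 (2017), 3832--3853.

\bibitem{MS} S.~J. Montgomery-Smith, \emph{Time decay for the bounded mean
oscillation of solutions of the Schr\"odinger and wave equations}, Duke
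Math. J. 91 (1998), 393--408.

\bibitem{Qu} R.~Quilodr\'an, \emph{Nonexistence of extremals for the adjoint
restriction inequality on the hyperboloid}, J. Anal. Math. 125 (2015),
37--70.

\bibitem{RX} \'E.~Ricard and Q.~Xu, \emph{A noncommutative martingale
convexity inequality}, Ann. Probab. 44 (2016), 867--882.

\bibitem{Sh} S.~Shao, \emph{Maximizers for the Strichartz and the
Sobolev--Strichartz inequalities for the Schr\"odinger equation}, Electron.
J. Differential Equations (2009), No.~3.

\bibitem{St} A.~Stefanov, \emph{Strichartz estimates for the Schr\"odinger
equation with radial data}, Proc. Amer. Math. Soc. 129 (2001), 1395--1401.

\bibitem{Tao} T.~Tao, \emph{Spherically averaged endpoint Strichartz
estimates for the two-dimensional Schr\"odinger equation}, Comm. Partial
Differential Equations 25 (2000), 1471--1485.

\bibitem{Vi} M.~C. Vilela, \emph{Regularity of solutions to the free
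Schr\"odinger equation with radial initial data}, Illinois J. Math. 45
(2001), 361--370.

\bibitem{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
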